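\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hdim}{\dim_{\mathcal H}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}

\title{Nonempty interior of pinned distance sets below dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E\subset\R^d$ be compact and let $\Delta^y(E)$ be the set of distances from $y$ to points of $E$. We show that the pins $y$ for which $\Delta^y(E)$ contains no interval form a set of Hausdorff dimension at most $\frac{d+1}{d}(d+1-\Hdim(E))$. In particular, almost every pin produces an interval once $\Hdim(E)>2-\frac1{d+1}$. For $d\ge3$, earlier methods stop at dimension $2$. An example shows that this threshold cannot be taken below $2-\frac4{d+2}$. For $d\geq 3$ we also improve the thresholds for pins in $E$ and for pinned trees.
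\end{abstract}
\maketitle

\section{Introduction and Main results}

Falconer \cite{Fal} asked whether a compact set $E\subset\R^d$, $d\ge2$, of dimension greater than $\frac d2$ determines a set of distances of positive measure. A proof has recently appeared in the preprint \cite{OAI1}. Less is known about when the distances fill an interval. Mattila and Sj\"olin \cite{MS} showed that dimension greater than $\frac{d+1}2$ suffices. This paper concerns the pinned form of that question. Write
\[
\Delta^y(E)=\{|x-y|:x\in E\},\qquad \Exc(E)=\{y\in\R^d:\operatorname{int}\Delta^y(E)=\emptyset\}.
\]
The set $\Exc(E)$ of exceptional pins is a $G_\delta$ set, and the problem is to bound its dimension in terms of $s=\Hdim(E)$.

Peres and Schlag \cite{PS} proved that $\Hdim\Exc(E)\le d+2-s$. Iosevich and Liu \cite{IL} connected the problem with local smoothing. Borges, Foster, Ou and Palsson \cite{BFOP} extended that approach to $L^p$ local smoothing estimates and found a good pin inside $E$ when $s>\frac74$ in the plane and when $s>\frac{12}5$ in $\R^3$. If the local smoothing conjecture is inserted in their main theorem, the result is
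\begin{equation}\label{eq:BFOP}
\Hdim\Exc(E)\le 1+\frac{d+1}{d-1}(d-s).
\end{equation}
That conjecture is proved for $d=2$ in \cite{GWZ} and for $d=3$ in the preprint \cite{OAI2}. For $d\geq4$, Borges, Ou and Pasquariello found a good pin in $E$ when $s>\frac d2+\frac34+\frac3{8d-4}$; see the account in \cite[Section 1.1]{PP}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $E\subset\R^d$ be compact. Then
\[
\Hdim\Exc(E)\le\frac{d+1}{d}\big(d+1-\Hdim(E)\big).
\]
Consequently, if $F\subset\R^d$ is compact and $\Hdim(E)+\frac d{d+1}\Hdim(F)>d+1$, then $F$ carries a probability measure $\mu_F$ such that $\Delta^y(E)$ contains an interval for $\mu_F$-almost every $y$.
\end{thm}

This bound is smaller than that of Peres and Schlag for every $s>1$. It is smaller than \eqref{eq:BFOP} whenever $s<d-\frac{d-1}{d+1}$, and it requires no local smoothing hypothesis. Its main interest is for small sets. When $d\ge3$ and $s\le2$, neither of those bounds excludes $\Exc(E)=\R^d$, and we know of no earlier result that does. For orthogonal projections onto lines, dimension $2$ is a true barrier: Besicovitch sets give planar sets of positive area all of whose projections have empty interior \cite[Chapter 11]{Mat}. For distances the barrier can be passed in every dimension.

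\begin{cor}\label{cor:ae}
If $E\subset\R^d$ is compact and $\Hdim(E)>2-\frac1{d+1}$, then $\Hdim\Exc(E)<d$. In particular $\Delta^y(E)$ contains an interval for Lebesgue almost every $y\in\R^d$.
\end{cor}

One might hope that dimension greater than $1$ suffices here. This is false for $d\ge3$, and the gain of order $1/d$ in Corollary \ref{cor:ae} is of the correct order.

\begin{thm}\label{thm:example}
For every $0<s<2-\frac4{d+2}$ there is a compact set $E\subset\R^d$ with $\Hdim(E)=s$ such that $\Delta^y(E)$ has empty interior for Lebesgue almost every $y\in\R^d$.
\end{thm}

Thus the threshold for almost every pin lies in $[2-\frac4{d+2},\,2-\frac1{d+1}]$. We have not been able to determine its exact value, and we do not claim that Theorem \ref{thm:main} is sharp. In the plane it adds nothing to \eqref{eq:BFOP}, and for $s>\frac{d+3}2$ the maximal estimate in \cite{OO} gives the better bound $d+1-s$.

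Theorem \ref{thm:main} also applies to pins in $E$, and a pigeonhole argument extends it to trees. For a finite tree $\mathcal T$ with a distinguished vertex $v_0$, let $\Delta^{x_0}_{\mathcal T,v_0}(E)$ be the set of vectors of edge lengths obtained by placing the vertices at distinct points of $E$, with $v_0$ at $x_0$.

\begin{cor}\label{cor:trees}
Let $E\subset\R^d$ be compact with $\Hdim(E)>\frac{(d+1)^2}{2d+1}=\frac d2+\frac34+\frac1{8d+4}$. For every finite tree $(\mathcal T,v_0)$ there is $x_0\in E$ such that $\Delta^{x_0}_{\mathcal T,v_0}(E)$ has nonempty interior.
\end{cor}

For $d\ge3$ this lies below the pinned thresholds quoted above, and also below the threshold $\frac d2+1-\frac1{2d}$ that \eqref{eq:BFOP} gives. In $\R^3$ it equals $\frac{16}7$.

The earlier proofs show that a pinned distance measure has a continuous density. We do not prove continuity. For each exceptional pin $y$ we choose a sphere centered at $y$ that misses $E$. These spheres define a measure $\nu$ on $\R^{d+1}$. We then follow the part of $E$ near each sphere through finer and finer scales, measuring it by a minimum cut of the kind that underlies Frostman's lemma. A subset of the sphere with small Hausdorff content hardly affects this quantity, however much mass it carries. We may therefore discard the planks on which $\nu$ concentrates.

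Several ingredients are borrowed. Removing heavy tubes before applying refined decoupling is the strategy of Guth, Iosevich, Ou and Wang \cite{GIOW}. Pruning at every scale of a decoupling argument comes from \cite{GMW}, the high--low method from \cite{GSW}, and the weighted form of refined decoupling from \cite{CIW,CLPY}. Theorem \ref{thm:example} is obtained by inverting Falconer's lattice sets, and its exponents are related to those in \cite{LR}.

Section \ref{sec:tools} collects notation and tools. Theorem \ref{thm:main} is proved in Sections \ref{sec:prune} and \ref{sec:end}, Theorem \ref{thm:example} in Section \ref{sec:example}, and Corollary \ref{cor:trees} in Section \ref{sec:trees}.

\section{Tools and Notation}\label{sec:tools}

\subsection{The setting}\label{ss:setting}
Put $n=d-1$. Fix $s>1$ and $0<\alpha\le d$, and set
\begin{equation}\label{eq:exponents}
\kappa=d+1-\alpha,\qquad \beta=\frac{d-1}{d+1}\kappa,\qquad \gamma=\frac d{d+1}\kappa.\qquad\text{We assume that }\gamma<s-1.
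\end{equation}
Note that $0<\beta<\gamma$ and $2\gamma-\beta=\kappa$.

Let $Q_0=[0,1)^d$. Let $\Omega$ be an open ball and $F$ a compact set, with $1\le|x-y|\le2$ for $x\in\Omega$ and $y\in F$. Let $\mu$ be a probability measure with compact support in $\Omega\cap Q_0$, and let $\nu$ be a probability measure on $F\times[\frac12,3]$. We assume that
\[
\mu(B(x,r))\lesssim r^s,\qquad \nu(B(z,r))\lesssim r^\alpha .
\]
Our estimates depend on $\nu$ only through the constant in this inequality. For $z=(y,t)$ write
\[
\Phi(x,z)=|x-y|-t,\qquad \omega(x,z)=\frac{x-y}{|x-y|}.
\]
A \emph{cube} is a dyadic subcube of $Q_0$, and $\mu_Q=\mu|_Q$. The \emph{cost} of a family of cubes or balls is the sum of the $\beta$th powers of their side lengths or radii.

Fix an even Schwartz function $\varphi>0$ on $\R$ with $\int\varphi=1$ and $\hat\varphi$ compactly supported. The letter $\psi$ denotes a member of a fixed bounded family of real Schwartz functions with $\hat\psi$ supported in $\{\frac12\le|\lambda|\le2\}$. We write $\varphi_u=u^{-1}\varphi(\cdot/u)$, and similarly $\psi_u$.

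Let $J$ be a large integer and $\varepsilon=1/J$. For small $\delta>0$ set
\[
K=\delta^{-\varepsilon},\qquad L=K^{\varepsilon},\qquad u_i=K^{-i},
\]
so that $u_J=\delta$ and $L^J=K$. In a factor $K^C$ the exponent depends only on $d$. Implicit constants may depend on $\varepsilon$, and $\delta$ is so small that $L$ exceeds them. A quantity is \emph{negligible} if it is $O(\delta^N)$ with $N$ as large as we wish.

\subsection{Caps and planks}
For $1\le j\le J$ take a smooth partition of unity on $S^{d-1}$ adapted to caps of radius $K^{-j}$. A \emph{node} $\tau$ of level $j$ is a choice of one function from each of the first $j$ partitions whose product $a_\tau$ is not identically zero. The nodes form a tree, whose root has level $0$ and $a_\tau=1$. Each $a_\tau$ is the sum of the functions attached to the children of $\tau$. It is a bump function at scale $r_\tau=K^{-j}$, supported in a cap of radius $O(r_\tau)$ about a point $\omega_\tau$. Every cap of radius $K^{-j}$ meets $O(1)$ of the supports of level $j$. We write $\theta\preceq\tau$ if $\theta$ is $\tau$ or a descendant of $\tau$.

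For $h=(h',h_t)\in\R^d\times\R$ define the norm
\[
|h|_\tau=\max\big\{|h_t+h'\cdot\omega_\tau|,\ r_\tau|h'-(h'\cdot\omega_\tau)\omega_\tau|,\ r_\tau^2|h_t-h'\cdot\omega_\tau|\big\}.
\]
We call the three components the normal, tangential and long coordinates. A ball $B_\tau(z,u)$ of this norm is a \emph{$\tau$-plank of thickness $u$}. With $\rho=u/r_\tau$, its dimensions are about $u\times\rho\times\dots\times\rho\times\rho/r_\tau$ and its volume is about $\rho^{d+1}$. Comparing the frames of two nodes gives the following facts.
\begin{itemize}
\item[(P1)] If $\theta\preceq\tau$, then $|h|_\theta\lesssim|h|_\tau$.
\item[(P2)] Let $\tau^+$ be the parent of $\tau$. A box with the axes of $\tau$ and dimensions $Ku\times\rho\times\dots\times\rho\times\rho/r_\tau$ is covered by $O(K)$ $\tau^+$-planks of thickness $Ku$. These planks also have width $\rho$.
\end{itemize}
The plate of the light cone dual to $B_\tau(0,w)$ is
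\[
\Theta(w,\tau)=\{\zeta\in\R^{d+1}:\ |\zeta|\gtrsim w^{-1},\ \ |\zeta\cdot h|\lesssim w^{-1}|h|_\tau\text{ for all }h\}.
\]
The constants in this definition may be changed a bounded number of times. With this convention, (P1) gives $\Theta(w,\theta)\subset\Theta(w,\tau)$ for $\theta\preceq\tau$.

\subsection{Preliminaries in refined decoupling}
Let $p=\frac{2(d+1)}{d-1}$ and $q=\frac{d+1}2$, so that $\frac2p+\frac1q=1$ and $\beta=\kappa(1-\frac1q)$. We use the refined decoupling theorem for the cone \cite[Theorem 2.1]{GHLW}; see also \cite[Theorem 3.1]{MO} for $d=2$. We state it, as is customary, for the $R^{-1}$-neighborhood of the cone.

\begin{thm}\label{thm:RD}
Consider a finite family of essentially distinct light planks $P\subset \R^{d+1}$ of dimensions $1\times R^{1/2}\times\dots\times R^{1/2}\times R$. Let $g_P$ be wave packets of height $O(1)$, so that $g_P$ decays rapidly away from $P$ and $\hat g_P$ is supported in the dual plate of the truncated cone. Let $Y$ be a union of unit balls in a ball of radius $R$, each meeting at most $M$ of the dilates $R^\eta P$. Then for every $\eta>0$,
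\[
\int_Y\Big|\sum_Pg_P\Big|^p\lesssim_\eta R^{C\eta}M^{p/2-1}\sum_P|P|.
\]
\end{thm}

For a given $w$, let $\pi_\tau(h)=|B_\tau(0,w)|^{-1}(1+|h|_\tau/w)^{-N}$, where $N$ is large.

\begin{lem}\label{lem:RD}
Let $\theta$ range over the children of a node $\tau$, and suppose that $\supp\hat g_\theta\subset\Theta(w,\theta)$. For every bounded weight $W\ge0$,
\[
\int\Big|\sum_\theta g_\theta\Big|^2W^{1/q}\lesssim K^{\varepsilon}\sum_\theta\int|g_\theta|^2(\pi_\theta*W)^{1/q}.
\]
\end{lem}

\begin{proof}
Multiplying the three coordinates of $\tau$ by $1/w$, $r_\tau/w$ and $r_\tau^2/w$ preserves the light cone. It puts us in the setting of Theorem \ref{thm:RD} with $R=K^2$. Split each $g_\theta$ into wave packets $g_P$ of heights $h_P$, and let $b_P$ be the value of $\pi_\theta*W$ at the center of $P$. By local constancy,
\[
\sum_Ph_P^2\,b_P^{1/q}|P|\lesssim\sum_\theta\int|g_\theta|^2(\pi_\theta*W)^{1/q}.
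\]

Work on one ball $B$ of radius $R$ at a time. The packets decay rapidly and $\pi_\theta$ only polynomially, so the part of $g_P$ outside $R^\eta P$ contributes an acceptable error. Among the packets with $R^\eta P\cap B\neq\emptyset$, the numbers $b_P$ agree up to a fixed power of $R$, and they dominate $\int_BW$ up to such a power. We may therefore discard those whose height is less than a large negative power of $R$ times the largest height. The others form $O(\log^2R)$ classes in which $h_P\sim h$ and $b_P\sim b$.

Fix a class and put $V=\sum|P|$. For dyadic $M\geq1$, let $Y$ be the union of the unit balls in $B$ that meet about $M$ of its dilated planks. Then $M\int_YW\lesssim R^{O(\eta)}bV$. H\"older's inequality and Theorem \ref{thm:RD} give
\[
\int_Y\Big|\sum g_P\Big|^2W^{1/q}\lesssim R^{O(\eta)}\big(M^{p/2-1}h^pV\big)^{2/p}(bV/M)^{1/q}=R^{O(\eta)}h^2b^{1/q}V.
\]
Sum over $M$, the classes and $B$, and take $\eta$ small.
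\end{proof}

\section{Proof of Theorem \ref{thm:main}: Pruning}\label{sec:prune}

\subsection{Heavy planks}
Roughly speaking, a plank is heavy if it has more $\nu$-mass than is allowed to a ball of the same volume, after thicker heavy planks have been removed.

Put $\Lambda_i=K^{C_0}L^{4i}$, where $C_0$ will be chosen in terms of $d$. We define sets $H_{\tau,i}\subset\R^{d+1}$ for $0\le i<J$ by induction on $i$. Once they are defined up to index $i$, let
\[
G_i^m(\tau)=\{z:\ \dist_{\tau'}(z,H_{\tau',i'})>mu_{i'}\text{ for all }i'\le i\text{ and all }\tau'\succeq\tau\}.
\]
Here $\dist_{\tau'}$ refers to $|\cdot|_{\tau'}$, and $G^m_{-1}(\tau)=\R^{d+1}$. If the level of $\tau$ exceeds $i/2$, set $H_{\tau,i}=\emptyset$. Otherwise set
\[
H_{\tau,i}=\big\{z:\ \nu\big(B_\tau(z,2u_i)\cap G^{5i}_{i-1}(\tau)\big)>\Lambda_i(u_i/r_\tau)^\alpha\big\}.
\]
This set is empty when $\tau$ is the root. If $\tau$ has level at most $i/2$ and $P$ is any $\tau$-plank of thickness $u_i$, then
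\begin{equation}\label{eq:light}
\nu\big(P\cap G_i^{5i}(\tau)\big)\le\Lambda_i(u_i/r_\tau)^\alpha.
\end{equation}
Indeed, a point $z$ of this intersection lies outside $H_{\tau,i}$, and $P\subset B_\tau(z,2u_i)$.

We next define \emph{cutoffs of order $i$ and margin $m$}, where $m\ge5i+5$. Let $\chi_{\tau,i'}$ be the indicator function of $\{\dist_\tau(\cdot,H_{\tau,i'})>(m-2)u_{i'}\}$, convolved with a tensor product of copies of $\varphi$ that has integral one and is adapted to $B_\tau(0,u_{i'}/L)$. Put
\[
\chi_\tau=\prod_{i'\le i}\chi_{\tau,i'},\qquad X_\tau=\prod_{\tau'\succeq\tau}\chi_{\tau'}.
\]
These functions take values in $[0,1]$ and have the following properties.
\begin{itemize}
\item[(C1)] On the support of $\hat\chi_\tau$ we have $|\zeta\cdot h|\lesssim Lu_i^{-1}|h|_\tau$ for all $h$.
\item[(C2)] $1-X_\tau$ is negligible on $G_i^m(\tau)$.
\item[(C3)] If $z\notin G_i^{5i}(\tau)$, then $\chi_{\tau'}$ is negligible on $B_{\tau'}(z,u_i)$ for some $\tau'\succeq\tau$.
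\end{itemize}

\begin{lem}\label{lem:W}
Use cutoffs of order $i$, and let $u_i/K^2\le w\le u_i/L^3$. Let $\theta$ range over the nodes $\theta\preceq\tau_0$ of a fixed level at most $i/2$, and let $r_1$ be their common radius. If $\supp\hat f_\theta\subset\Theta(w,\theta)$, then
\[
\int\Big|\sum_\theta X_\theta f_\theta\Big|^2d\nu\lesssim K^C\Lambda_i\Big(\frac w{r_{\tau_0}}\Big)^{-\beta}\Big(\frac w{r_1}\Big)^{\beta-\kappa}\sum_\theta\|f_\theta\|_2^2 .
\]
If $\tau_0$ is the root, $\Lambda_i$ may be replaced by $\Lambda_i^{1/q}$. The exponent $C$ does not depend on $C_0$.
\end{lem}

\begin{proof}
Put $g_\theta=f_\theta$, and going up the tree put $g_\tau=\sum\chi_{\tau'}g_{\tau'}$, the sum being over the children of $\tau$. Then $\sum X_\theta f_\theta=X_{\tau_0}g_{\tau_0}$. By (C1) and (P1), both $g_\tau$ and $\chi_\tau g_\tau$ have Fourier support in $\Theta(w,\tau)$. Going down the tree, put
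\[
W_{\tau_0}=\pi_{\tau_0}*(X_{\tau_0}\nu),\qquad W_\tau=\chi_\tau\cdot(\pi_\tau*W_{\tau^+}).
\]
We have $|g_{\tau_0}|^2\lesssim|g_{\tau_0}|^2*\pi_{\tau_0}$ and $\chi_\tau^2\le\chi_\tau^{1/q}$. At most $J$ applications of Lemma \ref{lem:RD} therefore give
\[
\int|X_{\tau_0}g_{\tau_0}|^2d\nu\lesssim\|W_{\tau_0}\|_\infty^{1-1/q}\int|g_{\tau_0}|^2W_{\tau_0}^{1/q}\lesssim K\|W_{\tau_0}\|_\infty^{1-1/q}\sum_\theta\|W_\theta\|_\infty^{1/q}\|f_\theta\|_2^2 .
\]
If $\tau_0$ is the root, then $W_{\tau_0}\lesssim w^{-\kappa}$ by the growth condition on $\nu$. It remains to show that in general $W_\tau\lesssim K^C\Lambda_i(w/r_\tau)^{-\kappa}$.

Let $\tau_0,\tau_1,\dots,\tau_k=\tau$ be the path from $\tau_0$ to $\tau$, and write out the convolutions. In the resulting integral a point $z$ of the support of $\nu$ is moved by successive increments $h_0,\dots,h_k$, weighted by $\pi_{\tau_l}(h_l)$. The cutoff $X_{\tau_0}$ is evaluated at $z$, and for $l\geq1$ the cutoff $\chi_{\tau_l}$ is evaluated at $z+h_0+\dots+h_l$. Up to a negligible error we may assume that $|h_l|_{\tau_l}\le Lw$ for every $l$. Then $|h_0+\dots+h_l|_{\tau_l}\le u_i$ by (P1). By (C3), the points $z\notin G=G_i^{5i}(\tau)$ contribute negligibly. Dropping the cutoffs and using \eqref{eq:light}, we obtain
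\[
\|W_\tau\|_\infty\lesssim 1+\|\pi_\tau*(\nu|_G)\|_\infty\lesssim\Lambda_i(u_i/r_\tau)^\alpha(w/r_\tau)^{-d-1}\le K^C\Lambda_i(w/r_\tau)^{-\kappa}.\qedhere
\]
\end{proof}

Let $m_0=5J+5$. Call a node $\tau$ \emph{bad for $z$} if, for some $i$, we have $z\in G^{m_0}_{i-1}(\tau)$ and $\dist_\tau(z,H_{\tau,i})\le m_0u_i$.

\begin{lem}\label{lem:planks}
If $C_0$ is large enough, then $\displaystyle\int\sum_{\tau\text{ bad for }z}r_\tau^\beta\,d\nu(z)\lesssim K^{-4}$.
\end{lem}

\begin{proof}
Fix $i$ and a level $j$ with $1\le j\le i/2$. Write $u=u_i$, $r=K^{-j}$ and $\rho=u/r$. For each node $\tau$ of level $j$, choose a maximal $u$-separated subset $S_\tau$ of $H_{\tau,i}$ in the norm $|\cdot|_\tau$. Let $S=\sum_\tau\#S_\tau$. By (P2), and \eqref{eq:light} for $\tau^+$ and $i-1$, this pair $(i,j)$ contributes at most
\begin{equation}\label{eq:contrib}
O(K)\,r^\beta S\Lambda_i\rho^\alpha
\end{equation}
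to the integral. We now bound $S$, using cutoffs of order $i-1$ and margin $5i$.

For $c\in S_\tau$ let $\phi_c$ be the tensor product of copies of $\varphi$, of height about one, adapted to $B_\tau(c,u)$. By (C2) and the definition of $H_{\tau,i}$,
\[
\int\phi_cX_\tau\,d\nu\gtrsim\Lambda_i\rho^\alpha .
\]
Make a Littlewood--Paley decomposition of $\phi_c$ in the normal coordinate. It consists of pieces $\phi_{c,w}$ of frequency about $1/w$, where $w$ is dyadic and $u\lesssim w\le Ku/L^3$, and of a low-frequency remainder. The remainder has height $O(L^3/K)$ and decays rapidly away from a box as in (P2). By (P2), (C3) and \eqref{eq:light}, its integral against $X_\tau\nu$ is $O(L^3\Lambda_{i-1}\rho^\alpha)=O(L^{-1}\Lambda_i\rho^\alpha)$. So the pieces $\phi_{c,w}$ dominate. Hence there are a single $w$ and a choice of signs such that the functions $f_\tau=\sum_{c\in S_\tau}\pm\phi_{c,w}$ satisfy
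\[
K^{-1}S\Lambda_i\rho^\alpha\lesssim\int\sum_\tau X_\tau f_\tau\,d\nu .
\]

Since $\sum_c|\phi_{c,w}|\lesssim1$ and $\|\phi_{c,w}\|_1\lesssim\rho^{d+1}$, we have $\sum_\tau\|f_\tau\|_2^2\lesssim S\rho^{d+1}$. Group the nodes $\tau$ by their parents. The sum of $\chi_\tau f_\tau$ over the children of $\theta$ has Fourier support in $\Theta(w,\theta)$, and it has $O(K^n)$ terms. The Cauchy--Schwarz inequality and Lemma \ref{lem:W}, with $\tau_0$ the root, give
\[
(S\Lambda_i\rho^\alpha)^2\lesssim K^C\Lambda_i^{1/q}u^{-\beta}\rho^{\beta-\kappa}S\rho^{d+1}=K^C\Lambda_i^{1/q}r^{-\beta}S\rho^\alpha .
\]
Therefore \eqref{eq:contrib} is $O(K^C\Lambda_i^{1/q-1})$. Since $1-\frac1q\ge\frac13$, this is $O(K^{C-C_0/3})$.
\end{proof}

From now on $C_0$ is fixed, so that $\Lambda_i\le K^C$, and all cutoffs have margin $m_0$. Using the cutoffs of order $i$, define
\[
\cX_i(z,\omega)=\sum_{\theta\text{ of level }\lfloor i/2\rfloor}a_\theta(\omega)X_\theta(z).
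\]
Then $0\le\cX_{i+1}\le\cX_i\le1$. If $z\notin G_i^{m_0}(\theta)$, then taking the least index at which the defining condition fails shows that some $\tau\succeq\theta$ is bad for $z$. So (C2) gives the following.
\begin{itemize}
\item[(C4)] $1-\cX_i(z,\omega)$ is negligible, unless $\omega\in\supp a_\tau$ for a node $\tau$ that is bad for $z$ and has $r_\tau\ge u_i^{1/2}$.
\end{itemize}
For $z=(y,t)$, let $\cB_0(z)$ be the family of balls $B(y+t\omega_\tau,Ar_\tau)\subset\R^d$ with $\tau$ bad for $z$, where $A$ is a large constant. These balls have radius at least $\delta^{1/2}$, and $\int\cost\cB_0(z)\,d\nu\lesssim K^{-4}$.

\subsection{Pruned spherical averages}
For $0<\rho\le1$, let $e$ range over a maximal $\rho$-separated subset of $S^{d-1}$. Let $0\leq b_e\leq 1$ be a bump function at scale $\rho$, equal to $1$ within $3\rho$ of $e$ and supported within $4\rho$ of $e$. On $\R^d$ put $|h|_e=\max\{|h\cdot e|,\ \rho|h-(h\cdot e)e|\}$. For $u_i/K^2\le w\le u_i/L^3$ and a signed measure $m$ on $\Omega$, define
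\[
T(b,m)(z)=\int\psi_w(\Phi(x,z))\,b(\omega(x,z))\,\cX_i(z,\omega(x,z))\,dm(x).
\]
We will use the standard consequence of the growth condition on $\mu$ that
\begin{equation}\label{eq:energy}
\int_{|\xi|\lesssim1/\delta}|\hat\mu_Q(\xi)|^2d\xi\lesssim\delta^{s-d}\mu(Q).
\end{equation}

\begin{lem}\label{lem:T}
\textup{(a)} Let $i=J-1$ and $w=\delta$. For every cube $Q$ of side $r\ge\delta^{1/2}/K$,
\[
\int|T(1,\mu_Q)|^2d\nu\lesssim K^C\delta^{s-1-\gamma}r^\beta\mu(Q).
\]
\textup{(b)} Let $\rho\ge K^{-\lfloor i/2\rfloor}$. Let $m_e$ be a sum of masses $\pm1$ placed at the points of a set $S_e\subset\Omega$ that is $u_{i+1}$-separated in $|\cdot|_e$. Then
\[
\int\Big|\sum_eT(b_e,m_e)\Big|^2d\nu\lesssim K^Cw^{-1-\gamma}\rho^n\sum_e\#S_e .
\]
\end{lem}

\begin{proof}
Let $\theta$ range over level $\lfloor i/2\rfloor$. The common radius $r_1$ satisfies $L^3w\le r_1^2\le K^3w$. On the support of $\nu$ we have $T(b,m)=\sum_\theta X_\theta f_\theta$. Here $f_\theta$ is the convolution in $y$ of $m$ with
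\[
k_\theta(y,t)=\vartheta(|y|)\,\vartheta(t)\,\psi_w(|y|-t)\,(a_\theta b)(-y/|y|),
\]
and $\vartheta\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,3]$. Write $\psi_w$ as a Fourier integral. For frequencies outside $\Theta(w,\theta)$ we can integrate by parts in $t$, in $y/|y|$ or in $|y|$, gaining at least a factor $w/r_1^2\le L^{-3}$ each time. So $\hat k_\theta$ has negligible $L^1$ norm outside $\Theta(w,\theta)$. Restricting $\hat f_\theta$ to that set changes $f_\theta$ uniformly by a negligible multiple of $\|m\|$.

We have $|\hat k_\theta|\le\|k_\theta\|_1\lesssim r_1^n$, and each line on which the first $d$ frequency variables $\xi$ are constant meets $\Theta(w,\theta)$ in length $O(r_1^2/w)$. After the restriction, therefore,
\[
\|f_\theta\|_2^2\lesssim K^Cw^n\int_{D_\theta}|\hat m(\xi)|^2d\xi,
\]
where $D_\theta$ is the projection of $\Theta(w,\theta)$ to $\R^d$. The sets $D_\theta$ have bounded overlap. Since $\beta+\frac{\kappa-\beta}2=\gamma$, the constant in Lemma \ref{lem:W} is $O(K^Cw^{-\gamma}r_{\tau_0}^\beta)$.

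For (a), choose a level, at most $i/2$, whose radius lies between $r$ and $K^Cr$. For each $z$, only $O(1)$ nodes $\tau_0$ of this level have $a_{\tau_0}(\omega(x,z))\ne0$ for some $x\in Q\cap\Omega$. Apply Lemma \ref{lem:W} to each $\tau_0$, sum the results, and use \eqref{eq:energy}.

For (b), apply Lemma \ref{lem:W} with $\tau_0$ the root. Each $\theta$ interacts with $O(1)$ of the vectors $e$. For these, $D_\theta$ lies in a centered box $D_e$ with side $O(1/w)$ along $e$ and sides $O(\rho/w)$ in the other directions. Majorizing $1_{D_e}$ by a Schwartz function and using the separation of $S_e$ gives $\int_{D_e}|\hat m_e|^2\lesssim K^Cw^{-d}\rho^n\#S_e$.
\end{proof}

\subsection{Heavy conical sectors}
For cubes smaller than $\delta^{1/2}$, planks are replaced by thin neighborhoods of sectors of the cone $\{\Phi(x,\cdot)=0\}$.

\begin{lem}\label{lem:sectors}
Let $K\delta\le r\le\delta^{1/2}/K$ and $\rho=K\delta/r$. There are finite families $\cB_r(z)$ of balls of radius at least $r$, with $\int\cost\cB_r(z)\,d\nu\lesssim K^{-4}$, such that the following holds. For every $x\in\Omega$ and every $e$, the set
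\[
Z(x,e)=\big\{z:\ |\Phi(x,z)|\le K\delta,\ \ |\omega(x,z)-e|\le2\rho,\ \ x\text{ lies in no ball of }\cB_0(z)\cup\cB_r(z)\big\}
\]
satisfies $\nu(Z(x,e))\lesssim K^C\delta^{1-\gamma}\rho^nr^\beta$.
\end{lem}

\begin{proof}
Let $i_0$ be the least index with $u_{i_0}\le\rho^2/K^2$. Then $2\le i_0\le J-1$. For $i_0\le i\le J-1$ put
\[
M_i(x,e)=\int\varphi_{u_i}(\Phi(x,z))\,b_e(\omega(x,z))\,\cX_{i-1}(z,\omega(x,z))\,d\nu(z),
\]
\[
A_i=K^{C_1}L^{4i}\rho^nu_i^{-\gamma}(u_i/\rho)^\beta,
\]
where $C_1$ will be chosen in terms of $d$. Note that $A_i\ge L^4A_{i-1}$.

We first bound $M_{i_0}$. At most $O(K^C)$ nodes $\theta$ in the definition of $\cX_{i_0-1}$ contribute. For each of them, the set of $z\in\supp\nu$ with $|\Phi(x,z)|\le u_{i_0-1}$ and $\omega(x,z)\in\supp a_\theta$ lies in $B_\theta((x,0),O(r_\theta^2))$. This plank is covered by $O(K^C)$ $\theta$-planks of thickness $u_{i_0-1}$. By (C3) and \eqref{eq:light}, $M_{i_0}\lesssim K^C\rho^{\alpha-2}=K^C\rho^{n-\kappa}$. Since $2\gamma-\beta=\kappa$, we have $A_{i_0}\ge K^{C_1}\rho^{n-\kappa}$. Thus $M_{i_0}\le A_{i_0}$ everywhere if $C_1$ is large.

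Now fix $i>i_0$ and write $u=u_i$. Let $S_e$ be a maximal $u$-separated subset, in the norm $|\cdot|_e$, of
\[
\{x\in\Omega:\ M_i(x,e)>A_i,\ \ M_{i-1}(x,e)\le A_{i-1}\},
\]
and let $S=\sum_e\#S_e$. Decompose $\varphi_u$ into functions $\psi_w$, with $w$ dyadic and $u\lesssim w\le Ku/L^3$, and a low-frequency remainder. The remainder is $O(L^3\varphi_{Ku})$ up to a negligible error. Because $\cX_{i-1}\le\cX_{i-2}$, its contribution to $M_i(x,e)$ at a point of $S_e$ is $O(L^3A_{i-1})\le A_i/2$. So for a single $w$ and a suitable choice of signs,
\[
K^{-1}SA_i\lesssim\int\sum_eT(b_e,m_e)\,d\nu,
\]
where $T$ is formed with $\cX_{i-1}$. Lemma \ref{lem:T}(b) gives $(SA_i)^2\lesssim K^Cu^{-1-\gamma}\rho^nS$, and hence
\begin{equation}\label{eq:count}
(u/\rho)^\beta\,S\,uA_i\lesssim K^{C-C_1}.
\end{equation}
For $c\in S_e$, put the ball $B(c,3u/\rho)$ into $\cB_r(z)$ whenever
\[
|\Phi(c,z)|\le Ku,\qquad b_e(\omega(c,z))=1,\qquad\cX_{i-2}(z,\omega(c,z))\ge\tfrac12 .
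\]
These $z$ form a set of measure $O(KuM_{i-1}(c,e))=O(KuA_i)$. We do this for every $i$. The radii are at least $u_{J-1}/\rho=r$, and \eqref{eq:count} gives the bound on the cost when $C_1$ is large.

Suppose that $Z(x,e)$ contains a point $z$. We claim that $M_{J-1}(x,e)\le A_{J-1}$. If not, let $i$ be the first index with $M_i(x,e)>A_i$, and choose $c$ in the corresponding set $S_e$ with $|x-c|_e\le u_i$. Since $u_i\le\rho^2/K^2$, Taylor's formula gives $|\Phi(c,z)|\lesssim u_i$, and also $b_e(\omega(c,z))=1$. If $\cX_{i-2}(z,\omega(c,z))\ge\frac12$, then $x$ lies in a ball of $\cB_r(z)$. Otherwise, by (C4), $\omega(c,z)\in\supp a_\tau$ for a bad node with $r_\tau\ge u_i^{1/2}\ge u_i/\rho$, and then $x$ lies in a ball of $\cB_0(z)$. Both cases contradict $z\in Z(x,e)$, so the claim holds.

On $Z(x,e)$ we have $b_e(\omega(x,z))=1$, and $\cX_{J-2}(z,\omega(x,z))\ge\frac12$ by (C4). Therefore $\nu(Z(x,e))\lesssim K\delta A_{J-1}\lesssim K^C\delta^{1-\gamma}\rho^nr^\beta$.
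\end{proof}

\section{Proof of Theorem \ref{thm:main}: Passing to finer scales}\label{sec:end}

\subsection{A single frequency}

\begin{prop}\label{prop:single}
There is $\varepsilon>0$ such that the following holds for all small $\delta$. Let $v_z$ be the signed measure $\psi_\delta(\Phi(\cdot,z))\mu$. For all $z$ outside a set of $\nu$-measure at most $\delta^\varepsilon$, there is a family of cubes $\cD(z)$ with $\cost\cD(z)\le\delta^\varepsilon$ such that
\[
\Big|v_z\Big(Q_0\setminus\bigcup\cC\Big)\Big|\le\delta^\varepsilon(2+\cost\cC)
\]
whenever $\cC$ is a family of disjoint cubes and every cube of $\cD(z)$ is contained in a cube of $\cC$.
\end{prop}

\begin{proof}
Let $v_z'=\cX_{J-1}(z,\omega(\cdot,z))v_z$. Call a cube $Q$ of side $r$ \emph{spoiled for $z$} if $K\delta\le r\le\delta^{1/2}/K$ and $2Q$ meets a ball of $\cB_0(z)\cup\cB_r(z)$. We claim that for every cube $Q$ of side $r\ge K\delta$,
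\begin{equation}\label{eq:cube}
\int_{\{z:\ Q\text{ not spoiled}\}}|v_z'(Q)|^2d\nu(z)\lesssim K^C\delta^{s-1-\gamma}r^\beta\mu(Q).
\end{equation}
For $r>\delta^{1/2}/K$ this is Lemma \ref{lem:T}(a).

Suppose that $r\le\delta^{1/2}/K$ and put $\rho=K\delta/r$. We may assume that $Q$ meets $\supp\mu$, so that $2Q\subset\Omega$. If $Q$ is not spoiled, (C4) lets us replace $v_z'(Q)$ by $v_z(Q)$. Assign to each $z$ a vector $e$ with $|\omega(x,z)-e|\le2\rho$ for all $x\in2Q$. Let $\vartheta_Q$ be a bump function equal to $1$ on $Q$ and supported in $2Q$. Since $\rho/\delta=K/r$, integration by parts shows that the Fourier transform of $x\mapsto\vartheta_Q(x)\psi_\delta(\Phi(x,z))$ has negligible $L^1$ norm outside the set
\[
U_e=\{\xi:\ |\xi|\sim1/\delta,\ \dist(\xi,\R e)\lesssim\rho/\delta\}.
\]
Define $g_e$ by $\hat g_e=1_{U_e}\hat\mu_Q$. Up to negligible multiples of $\mu(Q)^2$,
\[
|v_z(Q)|^2\lesssim\Big|\int\vartheta_Q(x)\psi_\delta(\Phi(x,z))g_e(x)\,dx\Big|^2\lesssim\frac{r^n}\delta\int_{\{x\in2Q:\ |\Phi(x,z)|\le K\delta\}}|g_e(x)|^2dx .
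\]
If $Q$ is not spoiled, then $z\in Z(x,e)$ for every $x$ in the last integral. By Lemma \ref{lem:sectors}, the left side of \eqref{eq:cube} is therefore
\[
\lesssim K^C(r\rho)^n\delta^{-\gamma}r^\beta\sum_e\|g_e\|_2^2 .
\]
The sets $U_e$ have bounded overlap and $r\rho=K\delta$, so \eqref{eq:energy} proves the claim.

Mark the following cubes for $z$.
\begin{enumerate}
\item For each ball of $\cB_0(z)$, or of $\cB_r(z)$ with $r$ dyadic, mark $O(1)$ cubes of comparable size, or $Q_0$ itself if the ball is large. Choose them to cover the part of $Q_0$ in the ball, and so that each cube spoiled by the ball lies in one of them. This is possible because a ball spoils only cubes whose side is at most its radius.
\item Mark each cube $Q$ that is not spoiled and has $|v_z'(Q)|>r^\beta/K$, where $r$ is its side.
\end{enumerate}
Take $\varepsilon$ small in terms of $d$ and $s-1-\gamma$. No cube of side $r<K\delta$ is of the second kind, since for such a cube $|v_z'(Q)|\lesssim r^s/\delta\le Kr^{s-1}$. By \eqref{eq:cube} and Chebyshev's inequality, the cubes of the second kind with a given side have average cost $O(K^C\delta^{s-1-\gamma})=O(K^{-4})$. Summing over the $O(\log(1/\delta))$ sizes, the marked cubes have average cost $O(K^{-3})$. Outside a set of measure at most $1/K=\delta^\varepsilon$, their cost is thus $O(K^{-2})$. For such $z$ the cube $Q_0$ is not marked, and we let $\cD(z)$ consist of the parents of the marked cubes.

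Let $\cC$ be as in the statement. No cube of $\cC$ is contained in a marked cube. Hence every $Q\in\cC\cup\{Q_0\}$ satisfies $|v_z'(Q)|\le r^\beta/K$, and so
\[
\Big|v_z'\Big(Q_0\setminus\bigcup\cC\Big)\Big|\le K^{-1}(1+\cost\cC).
\]
By (C4), $v_z-v_z'$ has negligible total variation outside the balls of $\cB_0(z)$, whose intersections with $Q_0$ are covered by $\cC$.
\end{proof}

\subsection{The minimum cut}
Let $\delta_k=2^{-k}$. Define the positive measure $\sigma^k_z=\varphi_{\delta_k}(\Phi(\cdot,z))\mu$ and
\[
\cF_k(z)=\inf_{\cC}\Big(\cost\cC+\sigma_z^k\Big(Q_0\setminus\bigcup\cC\Big)\Big),
\]
where the infimum is over families of disjoint cubes. Clearly $\cF_k(z)\le\min\{1,\sigma_z^k(Q_0)\}$.

\begin{lem}\label{lem:step}
For large $k$, we have $\cF_{k+1}(z)\ge\cF_k(z)-O(\delta_k^{\varepsilon/2})$ for all $z$ outside a set of $\nu$-measure $O(\delta_k^{\varepsilon/2})$.
\end{lem}

\begin{proof}
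Since $\hat\varphi(\lambda/2)-\hat\varphi(\lambda)$ vanishes to second order at the origin, we can write
\[
\varphi_{\delta_{k+1}}-\varphi_{\delta_k}=\sum_{l\le k+O(1)}4^{l-k}\psi^{k,l}_{\delta_l},
\]
with each $\psi^{k,l}$ as in Section \ref{ss:setting}. The terms with $l<k/2$ have total supremum norm $O(\delta_k^{1/2})$. Apply Proposition \ref{prop:single} to each remaining term, and let $\cD$ be the union of the resulting families. Both $\cost\cD$ and the measure of the excluded set of $z$ are $O(\delta_k^{\varepsilon/2})$.

Let $\cC$ be any family of disjoint cubes with $\cost\cC\le2$, and let $\cC'$ consist of the maximal cubes of $\cC\cup\cD$. By the proposition, the masses that $\sigma^k_z$ and $\sigma^{k+1}_z$ give to $Q_0\setminus\bigcup\cC'$ differ by $O(\delta_k^{\varepsilon/2})$. Since $\sigma_z^{k+1}$ is positive,
\[
\cF_k(z)\le\cost\cC'+\sigma_z^k\Big(Q_0\setminus\bigcup\cC'\Big)\le\cost\cC+\sigma_z^{k+1}\Big(Q_0\setminus\bigcup\cC\Big)+O(\delta_k^{\varepsilon/2}).
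\]
Take the infimum over $\cC$.
\end{proof}

To start the iteration we use an energy estimate of the type found in \cite{PS}.

\begin{lem}\label{lem:start}
Let $\mu_F$ be a probability measure on $F$ with $\mu_F(B(y,r))\lesssim r^\alpha$. There is $c>0$ with the following property. For every large $k$ there is a relatively open set $O_k\subset F\times(\frac12,3)$ on which $\cF_k\ge c$, and whose projection to $F$ has $\mu_F$-measure at least $\frac12$.
\end{lem}

\begin{proof}
For a cube $Q$ of side $r$ let
\[
I_Q(\lambda,y)=\int e^{-2\pi i\lambda(|x|^2-2x\cdot y)}d\mu_Q(x).
\]
Fix a Schwartz function $h$ with $|h|\ge1$ on $F$ and $\hat h$ compactly supported. If $|\lambda|\ge1/r$, the function $hI_Q(\lambda,\cdot)$ has Fourier support in a ball of radius $O(|\lambda|r)$. Hence
\[
\int|I_Q(\lambda,y)|^2d\mu_F(y)\lesssim(|\lambda|r)^{d-\alpha}\|hI_Q(\lambda,\cdot)\|_2^2\lesssim(|\lambda|r)^{d-\alpha}|\lambda|^{-s}\mu(Q).
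\]
The last step follows by expanding the square, since only pairs with $|x-x'|\lesssim1/|\lambda|$ contribute. For $|\lambda|<1/r$ we use $|I_Q|^2\lesssim r^s\mu(Q)$. As $s-1>\gamma>\kappa-1=d-\alpha$, integrating in $\lambda$ gives
\[
\iint|I_Q|^2\,d\lambda\,d\mu_F\lesssim r^{s-1}\mu(Q).
\]
By Plancherel's theorem and a change of variable, the image of $\mu_Q$ under $x\mapsto|x-y|$ has a density $p_{Q,y}$ for almost every $y$, with $\int\|p_{Q,y}\|_2^2\,d\mu_F\lesssim r^{s-1}\mu(Q)$. Moreover $\sigma^k_{(y,t)}(Q)=\varphi_{\delta_k}*p_{Q,y}(t)$.

Let $\mathcal E_k(z)=\sum_Qr_Q^{-\beta}\sigma_z^k(Q)^2$, where the sum is over all cubes and $r_Q$ is the side of $Q$. The series converges uniformly, so $\mathcal E_k$ is continuous. Since $\beta<s-1$, we have $\iint\mathcal E_k\,dt\,d\mu_F\le A$ with $A$ independent of $k$. Put
\[
O_k=\big\{z\in F\times(\tfrac12,3):\ \sigma_z^k(Q_0)>\tfrac1{10},\ \ \mathcal E_k(z)<(10A)^2\big\}.
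\]
The pins with $\int\mathcal E_k(y,t)\,dt\le2A$ have measure at least $\frac12$. For such a pin and large $k$ we have $\int_{1/2}^3\sigma^k_{(y,t)}(Q_0)\,dt\ge\frac12$. The $t$ violating the first condition in $O_k$ contribute at most $\frac14$ to this integral. Those violating the second satisfy $\sigma^k_{(y,t)}(Q_0)\le\mathcal E_k^{1/2}\le\mathcal E_k/(10A)$, so they contribute at most $\frac15$. Thus $y$ lies in the projection of $O_k$.

Finally, let $z\in O_k$. By the Cauchy--Schwarz inequality, $\sigma_z^k(\bigcup\cC)\le10A(\cost\cC)^{1/2}$. Therefore $\cF_k(z)\ge\min\{\frac1{20},(200A)^{-2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the bound fails. Choose $s<\Hdim(E)$ and $\alpha<\Hdim\Exc(E)$ so that \eqref{eq:exponents} holds. By Frostman's lemma there are probability measures $\mu$ on $E$ and $\mu_F$ on a compact set $F\subset\Exc(E)$, with exponents $s$ and $\alpha$. Restrict them to small closed balls about distinct points of their supports, normalize, and apply a similarity. This puts $\mu$ and $F$ in the setting of Section \ref{ss:setting}.

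Fix a large $k_0$, and let $y$ lie in the projection of $O_{k_0}$. The complement of $\Delta^y(E)$ is open and dense, so there is a rational $t\notin\Delta^y(E)$ with $(y,t)\in O_{k_0}$. Let $t(y)$ be the first such number in a fixed enumeration of the rationals. This is a Borel function. Let $\nu$ be the normalized image of $\mu_F$, restricted to the projection of $O_{k_0}$, under $y\mapsto(y,t(y))$. Then $\nu(B(z,r))\lesssim r^\alpha$ with a constant independent of $k_0$.

Sum Lemma \ref{lem:step} over $k\ge k_0$. If $k_0$ is large enough, there is a point $z=(y,t(y))$ with $\cF_k(z)\ge c/2$ for all $k\ge k_0$. But $t(y)$ has positive distance from the compact set $\Delta^y(E)$, so $\cF_k(z)\le\sigma_z^k(Q_0)\to0$. This is a contradiction.

For the second assertion, take a Frostman measure on $F$ whose exponent exceeds $\Hdim\Exc(E)$.
\end{proof}

Corollary \ref{cor:ae} follows, because $\frac{d+1}d(d+1-s)<d$ exactly when $s>2-\frac1{d+1}$.

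\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Let $q_k$ be a sufficiently rapidly increasing sequence of integers. The set
\[
E_0=\big\{x\in[0,1]^d:\ \dist(x,q_k^{-1}\Z^d)\le q_k^{-d/s}\text{ for all }k\big\}
\]
has Hausdorff dimension $s$ \cite{Fal}. Since $s<\frac{2d}{d+2}$, we can choose $a$ with $\frac{d-2}2<a<\frac ds-2$. In this section we write $q=q_k$, $P=\lceil q^a\rceil$ and $c=\frac1{100d}$.

\begin{lem}\label{lem:resonance}
For almost every $(o,y)\in[2,3]^d\times\R^d$ the following holds. For every open interval $I$ and all large $k$, there are $\lambda\in I$ and an integer $p\in[P,2P)$ with $\dist(2pq(o+\lambda y),\Z^d)\le c/q$.
\end{lem}

\begin{proof}
It suffices to treat one interval $I$ with rational endpoints, and $y$ in one ball. Take nonzero, nonnegative smooth functions $h$ and $g$, compactly supported in $I$ and $B(0,c)$ respectively. Let $g_q$ be the $\Z^d$-periodization of $g(q\,\cdot)$, and put
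\[
N(o,y)=\sum_{P\le p<2P}\int h(\lambda)\,g_q(2pq(o+\lambda y))\,d\lambda=q^{-d}\sum_p\sum_{l\in\Z^d}\hat g(l/q)\,\hat h(-2pq\,l\cdot y)\,e^{4\pi ipq\,l\cdot o}.
\]
The terms with $l=0$ add up to a constant $N_0\sim Pq^{-d}$. Group the other terms by $\xi=pl$. For any $\eta>0$, each $\xi\ne0$ arises $O(|\xi|^\eta)$ times by the divisor bound. The integral of $|\hat h(-2q\,\xi\cdot y)|^2$ over our ball is $O((q|\xi|)^{-1})$. Orthogonality in $o$ therefore gives
\[
\iint|N-N_0|^2\,do\,dy\lesssim q^{-2d-1}\sum_p\sum_{l\ne0}|\hat g(l/q)|^2(P|l|)^{\eta-1}\lesssim q^{-d-2}(Pq)^\eta .
\]
So the set where $N=0$ has measure $O(q^{d-2}P^{-2}(Pq)^\eta)$. For small $\eta$ this is bounded by a negative power of $q$, and the Borel--Cantelli lemma applies.
\end{proof}

Fix $o$ for which the conclusion of the lemma holds for almost every $y$. Let $E$ be the image of $E_0$ under the inversion $x\mapsto(x-o)/|x-o|^2$. Then $E$ is compact and has dimension $s$. Fix one of these pins $y$, and put
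\[
A(x)=1-2y\cdot(x-o),\qquad G(x,\lambda)=|x-o|^2+\lambda A(x).
\]
The squared distance from $y$ to the image of $x$ is $|y|^2+A(x)/|x-o|^2$. This equals $|y|^2$ if $A(x)=0$. Otherwise it equals $|y|^2-1/\lambda(x)$, where $\lambda(x)$ is the root of $G(x,\cdot)$.

The set $\{x\in E_0:A(x)\ne0\}$ is a countable union of compact pieces $E'$, on each of which $|A(x)-A_0|\le|A_0|/10$ for some constant $A_0\ne0$. By Baire's theorem, it suffices to show that each set $\lambda(E')$ has empty interior.

Let $I$ be a bounded open interval. Take $\lambda$ in its middle half and $p$ as in Lemma \ref{lem:resonance}. Every $x\in E_0$ lies within $q^{-d/s}$ of a point $m/q$ with $m\in\Z^d$. Since $Pq^{2-d/s}\to0$,
\[
pq^2G(x,\lambda)=p|m|^2-2pq(o+\lambda y)\cdot m+b+o(1)
\]
as $k\to\infty$, uniformly in $x$, where $b$ does not depend on $x$. For large $k$ this number lies within $\frac1{10}$ of $\Z+b$. Choose $u\in[0,1]$ with $b+u\in\Z+\frac12$, and put $\lambda'=\lambda+u/(pq^2A_0)$. For large $k$ we have $\lambda'\in I$. For every $x\in E'$, the number $pq^2G(x,\lambda')$ lies within $\frac15$ of $\Z+\frac12$, so it is not zero. Hence $\lambda'\notin\lambda(E')$. \qed

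\section{Proof of Corollary \ref{cor:trees}}\label{sec:trees}

Choose $s$ with $\frac{(d+1)^2}{2d+1}<s<\Hdim(E)$, and let $\mu$ be a Frostman measure of exponent $s$ on $E$. Every compact $E'\subset E$ with $\mu(E')>0$ has dimension at least $s$. Theorem \ref{thm:main} then gives $\Hdim\Exc(E')<s$, so $\mu(\Exc(E'))=0$.

Choose pairwise disjoint compact sets $E_v\subset E$ of positive measure, one for each vertex $v$, and root the tree at $v_0$. We construct compact sets $E_v'\subset E_v$ of positive measure, working towards the root. If $v$ has no children, put $E_v'=E_v$. Otherwise, for $\mu$-almost every $y\in E_v$ and every child $v'$ of $v$, the set $\Delta^y(E'_{v'})$ contains an open interval with rational endpoints. There are only countably many choices of these intervals. So there are a compact set $E_v'\subset E_v$ of positive measure and intervals $I_{vv'}$ such that $I_{vv'}\subset\Delta^y(E'_{v'})$ for all $y\in E_v'$ and all children $v'$.

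Let $x_0\in E'_{v_0}$, and prescribe for each edge $vv'$ a length in $I_{vv'}$. Starting from $x_0$, we can choose points $x_v\in E_v'$ one at a time to realize these lengths. The points are distinct because the sets $E_v$ are disjoint. Thus $\Delta^{x_0}_{\mathcal T,v_0}(E)$ contains the product of the intervals $I_{vv'}$. \qed

\end{document}
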